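\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short Proofs of Network Effects in Social Learning with Endogenous Timing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents on a network receive bounded private signals, watch their neighbors, and choose when, if ever, to take an irreversible action. Hann-Caruthers, Pan and Tamuz showed that patient agents fail to learn on one-dimensional networks, but do learn in the symmetric equilibria of directed regular trees. We give short elementary proofs of both results, with explicit bounds. The first rests on a linear inequality between the error probabilities of neighbors, and the second on a single deviation.
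\end{abstract}

\section{Introduction}

A person who is unsure about an irreversible purchase can wait to see whether her friends make it. Her friends can do the same, and so the news that reaches her has passed through chains of people, each of whom timed the decision to suit themselves. Do these chains deliver enough information for her to choose well?

\cite*{hpt2024}, henceforth HPT, show that the answer depends on the network. Their main result is a dichotomy. On the line, and more generally on trees with finitely many branch points, the probability of a mistake is bounded away from zero, however patient the agents are. On directed regular trees, in symmetric equilibria, it vanishes as the agents become patient.

The two halves have separate proofs, and each takes some machinery. For the line, HPT describe equilibrium dynamics, showing that adoption spreads at unit speed from those who adopt at once. They then bound the Kullback--Leibler divergence carried by the resulting waves. For trees, they embed an agent's problem in continuous time and find a profitable deviation in one of two families by case analysis. They make the gain uniform through compactness and semicontinuity in a space of measures.

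We prove both halves in full generality without these tools. Our starting point is that adoption at any given time is weakly more likely in the good state. Consequently the overlap between the two conditional distributions of an adoption time equals the sum of the two error probabilities. On the line, this allows us to disregard timing and follow one number, a weighted error probability, which no agent can push below a fixed level. On trees, the same overlap measures how much an agent gains from a majority vote among two neighbors and herself.

The complete proofs are in the three short appendices, and they rely on no outside results. They also give better bounds. On trees the error probability is of order at most $1-\delta$, where $\delta$ is the discount factor, while compactness gave no rate. On one-dimensional networks the lower bound on the error is exponential in the amount of branching, rather than exponential in a factorial.

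\subsection{Related literature}

The closest work is HPT, whose Theorems 1--3 we reprove. An earlier version of the result for linear networks appears in Chapter 1 of \cite{hann2023}. HPT also prove a separate theorem on agents of high degree, building on \cite{chamley2004}, which we do not revisit.

We keep three ideas from HPT. The first is to study the time at which an agent would adopt if one of her neighbors never did. The second is that on a tree such an adoption is good news. This is their Lemma 5, which we prove again, following their induction, as Proposition~\ref{prop:news}. The third is that in a symmetric equilibrium no agent can improve on the agents she observes. Improvement arguments of this kind appear earlier in \cite{banerjee2004} and \cite*{acemoglu2011}, and HPT use a majority of three to motivate theirs. What we add is the recursion in Lemma~\ref{lem:step} and the direct computation in Appendix~\ref{app:trees}.

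Our argument for the line is related to the literature on hypothesis testing with finite memory, which began with \cite{cover1969}. When signals are bounded, a sequence of agents who each pass one bit to the next cannot learn the state. This was shown by \cite{koplowitz1975} for binary signals, by \cite{papastavrou1992} for myopic agents, and by \cite*{drakopoulos2013} for arbitrary decision rules. These results do not apply here, since an adoption time takes infinitely many values. Our recursion shows that the one-bit obstruction persists when all of these values but one are good news. Bounding errors by the overlap of two distributions is a standard technique in statistics \citep[see, e.g.,][]{lecam1973}.

\section{Model}

We use the model of HPT, written in terms of adoption times. There are finitely or countably many agents, and a uniformly distributed state $\theta\in\{H,L\}$. We write $\P_\theta$ and $\E_\theta$ for probability and expectation given the state. Throughout, \emph{independent} means independent given the state.

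Agent $i$ has a private signal $s_i$ and a private belief $\pi_i=\P[\theta=H\mid s_i]$. Signals are independent, with common conditional distributions $\mu_H$ and $\mu_L$. They are \emph{bounded}: beliefs stay away from $0$ and $1$, or equivalently there is an $\alpha>1$ such that
\[
  \mu_H\le\alpha\mu_L\quad\text{and}\quad\mu_L\le\alpha\mu_H .
\]
They are also \emph{informative}: $\mu_H\neq\mu_L$, or equivalently
\[
  \kappa=\E\big[(2\pi_i-1)^2\big]>0 .
\]
To allow for mixing, we include in $s_i$ a uniform random number that is independent of the state and of everything else. This changes neither $\alpha$ nor $\kappa$.\footnote{Pure equilibria remain equilibria, since a randomized deviation is an average of pure ones.}

Agent $i$ observes a finite set $N_i$ of neighbors. In each period $t=0,1,\dots$ she knows her signal and what her neighbors did in earlier periods, and she may \emph{adopt}, irreversibly. A strategy is thus a measurable map $f_i(s,(t_j)_{j\in N_i})\in\{0,1,\dots,\infty\}$ from her signal and her neighbors' adoption times to her own, where $\infty$ stands for never adopting. It must be \emph{nonanticipating}: for finite $t$, whether $f_i=t$ depends only on $s$ and on the numbers $\min\{t_j,t\}$. A strategy profile determines, period by period, adoption times $\tau_i=f_i(s_i,(\tau_j)_{j\in N_i})$.

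Given a discount factor $\delta\in(0,1)$, agent $i$ receives $\delta^{\tau_i}$ in state $H$ and $-\delta^{\tau_i}$ in state $L$, with $\delta^\infty=0$. Her expected utility is
\[
  \tfrac12\big(\E_H[\delta^{\tau_i}]-\E_L[\delta^{\tau_i}]\big).
\]
By an equilibrium we mean a Bayes--Nash equilibrium.

A network $G$ is an \emph{undirected tree} if observation is mutual and the resulting graph is connected and has no cycles. Such a network is \emph{one-dimensional} if
\[
  M(G)=1+\sum_i\max\{0,|N_i|-2\}
\]
is finite. The main example is the \emph{line}, in which the agents are the integers, $N_i=\{i-1,i+1\}$, and $M(G)=1$. In a \emph{directed $d$-regular tree} each agent observes her $d\ge2$ children and nobody else. An equilibrium on this network is \emph{symmetric} if all agents use the same strategy.

\subsection{Errors}

An agent is \emph{eventually correct} if she adopts at some time and the state is $H$, or never adopts and the state is $L$. Let $p_i$ be the probability of this event for agent $i$. For a random time $T\in\{0,1,\dots,\infty\}$ we write
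\[
  \eps(T)=\P_H[T=\infty]+\P_L[T<\infty],
\]
so that $\eps(\tau_i)=2(1-p_i)$.

\section{Results}

\subsection{Preliminary observations}

Call a random time $T$ \emph{favorable} if $\P_H[T=t]\ge\P_L[T=t]$ for every finite $t$. The \emph{overlap} of $T$ is the measure on $\{0,1,\dots,\infty\}$ given by
\[
  \nu(t)=\min\{\P_H[T=t],\,\P_L[T=t]\}.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] In equilibrium, let $A\subseteq\{\tau_i=t\}$, with $t$ finite, be an event determined by what $i$ knows in period $t$. Then $\P_H[A]\ge\P_L[A]$. In particular, $\tau_i$ is favorable.
\item[(b)] The overlap of a favorable time $T$ has total mass $\eps(T)$.
\end{enumerate}
\end{lemma}

On an undirected tree neighbors influence each other, and it helps to separate the two directions. To \emph{silence} an agent is to replace her strategy by never adopting, leaving all other strategies as they are. For neighbors $i$ and $j$, let $T_{ji}$ be the adoption time of $j$ when $i$ is silenced. It depends only on the signals on $j$'s side of the edge between them.

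\begin{proposition}\label{prop:news}
In every equilibrium on an undirected tree, each $T_{ji}$ is favorable.
\end{proposition}

\subsection{The probability of being eventually correct}

The following are Theorems 1--3 of HPT, with explicit constants. The first two say that one-dimensional networks obstruct learning.

\begin{theorem}\label{thm:line}
On the line, for every discount factor, every equilibrium and every agent $i$,
\[
  p_i\le 1-\tfrac12\alpha^{-5}.
\]
\end{theorem}

\begin{theorem}\label{thm:oned}
On a one-dimensional network with $M(G)=m$, for every discount factor, every equilibrium and every agent $i$,
\[
  p_i\le 1-\tfrac12\alpha^{-3m-2}.
\]
\end{theorem}

The third says that patient agents learn on directed regular trees.

\begin{theorem}\label{thm:trees}
On a directed $d$-regular tree with $d\ge2$, for every discount factor $\delta$, every symmetric equilibrium and every agent $i$,
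\[
  p_i\ge 1-\frac{1-\delta}{\kappa\delta}.
\]
\end{theorem}

In particular, any target $\underline p<1$ is met in all symmetric equilibria once $\delta\ge 1/(1+\kappa(1-\underline p))$.

\section{Equilibria on the line}

We now describe the idea behind Theorems~\ref{thm:line} and~\ref{thm:oned}. Root the network at the agent of interest. For every other agent $j$, let $T_j$ be her adoption time when her parent is silenced. Then $T_j$ is a message that $j$ computes from her signal and the messages of her children. We track the weighted error
\[
  e_j=\alpha\,\P_H[T_j=\infty]+\P_L[T_j<\infty].
\]

Suppose that $j$ has one child, $k$. There are two ways in which their eventual decisions can differ. First, $j$ may \emph{block}: $k$ adopts and $j$ never does. This repairs an error in state $L$ and creates one in state $H$. Since $T_k$ is favorable and signals are bounded, blocking is at most $\alpha$ times as likely in $L$ as in $H$. The weight $\alpha$ is chosen so that blocking can never lower the weighted error, however it depends on the timing.

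Second, $j$ may \emph{initiate}: she adopts although $k$ never does. This repairs an error in $H$ and creates one in $L$. But if $e_k$ is small, then $k$ seldom fails to adopt in $H$ and usually does not adopt in $L$, and so initiating does more harm than good.

Together these show that $e_j$ is at least a weighted average of $e_k$ and $1/\alpha$, where the weight on $1/\alpha$ is the probability of initiating. Along an infinite path there are two possibilities. If these probabilities have an infinite sum, the error is pulled up to $1/\alpha$. If they have a finite sum, distant agents rarely adopt, and so the error is large to begin with. Finally, an agent with several children has an error that is at least the product of their overlaps.

The argument never asks when an agent adopts. In particular, it does not need Proposition 1 of HPT, by which agents adopt only in period $0$ or immediately after a neighbor.\footnote{This also spares us any discussion of ties, which that proposition must exclude. Take two agents who observe each other, with symmetric binary signals and a small $\delta$, so that a high signal leads to adoption in period $0$. An agent with a low signal who sees the other adopt has belief exactly $1/2$, and is willing to adopt in any later period.}

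\section{Equilibria on regular directed trees}

For Theorem~\ref{thm:trees} we use one deviation. An agent tosses a coin that makes her \emph{optimistic} with probability equal to her private belief. If she is optimistic, she adopts once either of two given children has adopted. Otherwise she waits for both. This is a majority vote among the coin and the two children.

Compare this with copying one child. The agent moves earlier when optimistic and later when not, and she is more often optimistic in $H$ and less often in $L$. So she gains in both states, in proportion to the expected gap between the children's discount weights $\delta^{\tau_1}$ and $\delta^{\tau_2}$.

In a symmetric equilibrium this gain cannot exceed the cost of one period's delay. Hence, for patient agents, $\delta^{\tau_1}$ is concentrated around its mean in each state. The two means differ by twice the equilibrium utility, and so the two distributions have little overlap. By Lemma~\ref{lem:basic}, the overlap is the error.

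\section{Conclusion}

The two halves of the dichotomy draw on different incentives. The negative half uses only that nobody adopts at an expected loss, which is Lemma~\ref{lem:basic}(a). It therefore applies also to myopic agents and to agents with differing discount factors. The positive half uses, in addition, only that one majority rule is unprofitable and that equilibrium utility is positive.

Our proofs do not settle the cases that HPT leave open. On the ladder no single edge separates the network, so the independence behind Proposition~\ref{prop:news} is lost. On undirected regular trees an agent who waits changes what her neighbors do, so she cannot secure their utility by copying them.

\appendix

\section{Preliminary observations}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Agent $i$ can deviate by never adopting on $A$ and otherwise acting as before. This changes her expected utility by $\frac12\delta^t(\P_L[A]-\P_H[A])$, which cannot be positive.

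(b) Summing over finite $t$ gives $\P_H[T=\infty]\le\P_L[T=\infty]$. So $\nu(\infty)=\P_H[T=\infty]$, while $\nu(t)=\P_L[T=t]$ for finite $t$.
\end{proof}

Now fix any strategy profile on an undirected tree. By induction on the period, silencing $i$ changes no action before period $\tau_i$, and in period $\tau_i$ it changes only her own. We need two consequences. First, $\min\{T_{ji},\tau_i\}=\min\{\tau_j,\tau_i\}$ for $j\in N_i$, and so, since strategies are nonanticipating,
\begin{equation}\label{eq:rec}
  \tau_i=f_i\big(s_i,(T_{ji})_{j\in N_i}\big).
\end{equation}
Second, for neighbors $i$ and $j$, the pairs $(\tau_j,\tau_i)$ and $(T_{ji},T_{ij})$ have the same minimum, and it is attained in the same coordinates. So for finite $t$,
\begin{equation}\label{eq:first}
  \{\tau_j=t\le\tau_i\}=\{T_{ji}=t\le T_{ij}\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:news}]
We show by induction on $t$ that, for all neighbors $i,j$ and every measurable set $B$ of signals,
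\begin{equation}\label{eq:ind}
  \P_H[T_{ji}=t,\ s_j\in B]\ \ge\ \P_L[T_{ji}=t,\ s_j\in B].
\end{equation}
Sum the inductive hypothesis for $T_{ij}$ over the periods before $t$ (there are none if $t=0$). This gives, for every measurable $B'$,
\[
  \P_L[T_{ij}\ge t,\ s_i\in B']-\P_H[T_{ij}\ge t,\ s_i\in B']\ \ge\ \mu_L(B')-\mu_H(B').
\]
Taking $B'$ to be the set of all signals shows that $\P_L[T_{ij}\ge t]\ge\P_H[T_{ij}\ge t]$. Taking $B'$ with $\mu_L(B')>\mu_H(B')$ shows that $\P_L[T_{ij}\ge t]>0$.

Apply Lemma~\ref{lem:basic}(a) to agent $j$ and the event $\{\tau_j=t\le\tau_i,\ s_j\in B\}$. By \eqref{eq:first}, and because $(s_j,T_{ji})$ is independent of $T_{ij}$,
\[
  \P_H[T_{ji}=t,\ s_j\in B]\;\P_H[T_{ij}\ge t]\ \ge\ \P_L[T_{ji}=t,\ s_j\in B]\;\P_L[T_{ij}\ge t].
\]
Dividing by $\P_L[T_{ij}\ge t]$ yields \eqref{eq:ind}.
\end{proof}

\section{Proof of Theorems~\ref{thm:line} and~\ref{thm:oned}}\label{app:line}

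Fix an equilibrium on an undirected tree, and root the tree at an agent $o$. Let $C_j$ be the set of children of $j$. Set $T_o=\tau_o$, and $T_j=T_{ji}$ if $j$ has parent $i$. Each $T_j$ is favorable, by Lemma~\ref{lem:basic}(a) and Proposition~\ref{prop:news}. Applying \eqref{eq:rec} to $j$, in the profile in which her parent (if any) is silenced, gives
\[
  T_j=g_j\big(s_j,(T_k)_{k\in C_j}\big),
\]
where $g_j$ is $f_j$ with the parent's time set to $\infty$. The arguments of $g_j$ depend on disjoint sets of signals, and so are independent. Let
\[
  e_j=\alpha\,\P_H[T_j=\infty]+\P_L[T_j<\infty],
\]
and note that $\eps(T_j)\ge e_j/\alpha$. If $j$ has exactly one child, let $S_j=\{s: g_j(s,\infty)<\infty\}$ and $q_j=\mu_H(S_j)$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] For every agent $j$, we have $e_j\ge\prod_{k\in C_j}(e_k/\alpha)$.
\item[(b)] If $k$ is the only child of $j$, then $e_j\ge(1-q_j)\,e_k+q_j/\alpha$.
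\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho$ be the product of $\mu_L$ and the overlaps of the times $T_k$, $k\in C_j$. Then $\rho$ is at most the distribution of $(s_j,(T_k)_k)$ in state $L$, and at most $\alpha$ times its distribution in state $H$. Hence, by Lemma~\ref{lem:basic}(b),
\[
  e_j\ \ge\ \rho(g_j=\infty)+\rho(g_j<\infty)\ =\ \prod_{k\in C_j}\eps(T_k)\ \ge\ \prod_{k\in C_j}(e_k/\alpha).
\]

(b) Let $V=\{T_k<\infty,\ T_j=\infty\}$ and $W=\{T_k=\infty,\ T_j<\infty\}$. Then
\[
  e_j-e_k=\big(\alpha\P_H[V]-\P_L[V]\big)+\big(\P_L[W]-\alpha\P_H[W]\big).
\]
The first term is nonnegative. Indeed, with $B_t=\{s:g_j(s,t)=\infty\}$,
\[
  \P_L[V]=\sum_{t<\infty}\P_L[T_k=t]\,\mu_L(B_t)\le\sum_{t<\infty}\P_H[T_k=t]\,\alpha\mu_H(B_t)=\alpha\P_H[V].
\]
Since $W=\{T_k=\infty,\ s_j\in S_j\}$ and $\mu_L(S_j)\ge q_j/\alpha$, the second term is at least
\[
  q_j\Big(\frac{1-\P_L[T_k<\infty]}{\alpha}-\alpha\,\P_H[T_k=\infty]\Big)\ \ge\ q_j\Big(\frac1\alpha-e_k\Big). \qedhere
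\]
\end{proof}

\begin{lemma}\label{lem:path}
If $j$ and all her descendants have at most one child each, then $e_j\ge1/\alpha$.
\end{lemma}

\begin{proof}
Label $j$ and her descendants $0,1,2,\dots$ in order, and suppose that $e_0<1/\alpha$. Iterating Lemma~\ref{lem:step}(b), for every descendant $n$,
\[
  0<\frac1\alpha-e_0\le\Big(\frac1\alpha-e_n\Big)\prod_{k<n}(1-q_k).
\]
Thus $e_n<1/\alpha$ for all $n$. A childless agent has $e_n\ge1$ by Lemma~\ref{lem:step}(a), so the path is infinite. The products are bounded away from zero, so $\sum_k q_k<\infty$.

If $T_n<\infty$, choose $k\ge n$ with $T_k$ minimal. Then $T_{k+1}\ge T_k$, and since $g_k$ is nonanticipating, $g_k(s_k,\infty)=T_k<\infty$. That is, $s_k\in S_k$. Therefore
\[
  \P_H[T_n<\infty]\le\sum_{k\ge n}q_k\longrightarrow0 ,
\]
and so $\liminf_n e_n\ge\alpha$. This contradicts $e_n<1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
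Both children of $o$ have $e_k\ge1/\alpha$ by Lemma~\ref{lem:path}. By Lemma~\ref{lem:step}(a), $e_o\ge\alpha^{-4}$, and so $2(1-p_o)=\eps(T_o)\ge\alpha^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oned}]
Let $b_j$ be the sum of $\max\{0,|C_k|-1\}$ over $k=j$ and all descendants $k$ of $j$. Every agent other than $o$ has $|C_k|=|N_k|-1$, so $b_o\le M(G)=m$. We show by induction on $b_j$ that
\[
  e_j\ge\alpha^{-3b_j-1}.
\]
The case $b_j=0$ is Lemma~\ref{lem:path}. If $b_j>0$, descend from $j$ to the first agent $v$ (possibly $j$ herself) who has $c\ge2$ children. Then $\sum_{k\in C_v}b_k=b_j-(c-1)<b_j$. By Lemma~\ref{lem:step}(a) and the inductive hypothesis,
\[
  e_v\ \ge\ \prod_{k\in C_v}\alpha^{-3b_k-2}\ =\ \alpha^{-3b_j+c-3}\ \ge\ \alpha^{-3b_j-1}.
\]
Lemma~\ref{lem:step}(b), applied along the path from $v$ back to $j$, gives $e_j\ge\min\{e_v,1/\alpha\}$, which completes the induction. Hence $2(1-p_o)\ge e_o/\alpha\ge\alpha^{-3m-2}$.
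\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{app:trees}

\begin{proof}
Fix a symmetric equilibrium, an agent $i$, and two of her children, $1$ and $2$. Let $X=\delta^{\tau_1}$ and $Y=\delta^{\tau_2}$. The variables $s_i$, $X$ and $Y$ are independent, and $X$ and $Y$ do not depend on $i$'s strategy. By symmetry, $\tau_i$, $\tau_1$ and $\tau_2$ have the same distribution in each state. Write
\[
  x_\theta=\E_\theta[X],\qquad D_\theta=\E_\theta|X-Y|,\qquad u=x_H-x_L,
\]
so that $i$'s equilibrium utility is $u/2$.

Let $i$ be \emph{optimistic} with probability $\pi_i$. This event has unconditional probability $1/2$. In state $H$ it has probability $\E_H[\pi_i]=2\E[\pi_i^2]=(1+\kappa)/2$, and so in state $L$ it has probability $(1-\kappa)/2$. Adopting in period $0$ when optimistic, and never otherwise, yields $\kappa/2$. Hence $u\ge\kappa>0$.

Suppose that $i$ instead adopts in period $\min\{\tau_1,\tau_2\}+1$ when optimistic, and in period $\max\{\tau_1,\tau_2\}+1$ otherwise. Her discount weight is then
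\[
  \delta\cdot\frac{X+Y\pm|X-Y|}{2},
\]
with the plus sign when she is optimistic. Its expectation is $\delta(x_H+\kappa D_H/2)$ in state $H$ and $\delta(x_L-\kappa D_L/2)$ in state $L$. This deviation is not profitable, so
\begin{equation}\label{eq:dev}
  u\ \ge\ \delta\Big(u+\frac\kappa2(D_H+D_L)\Big).
\end{equation}

Let $\nu$ be the overlap of $\tau_1$. By Jensen's inequality applied to $Y$,
\[
  D_\theta\ \ge\ \E_\theta|X-x_\theta|\ \ge\ \sum_{t\le\infty}\nu(t)\,|\delta^t-x_\theta| .
\]
Add these inequalities for the two states. Since $|\delta^t-x_H|+|\delta^t-x_L|\ge u$, Lemma~\ref{lem:basic} gives
\[
  D_H+D_L\ \ge\ u\,\eps(\tau_1)\ =\ 2u(1-p_i).
\]
Substituting in \eqref{eq:dev} and dividing by $u$ yields $1\ge\delta\big(1+\kappa(1-p_i)\big)$, which is the claim.
\end{proof}

\end{document}
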